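\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\chg}{\mathrm{chg}}
\newcommand{\chw}{\mathrm{chw}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
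\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\hS}{\widehat S}
\newcommand{\la}{^{\langle1\rangle}}
\newcommand{\lb}{^{\langle2\rangle}}
\newcommand{\sw}[1]{_{(#1)}}

\title{Universality of the Chern-Galois character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the characteristic classes of principal extensions of noncommutative algebras. Over an algebraically closed field, the Chern-Galois character is an isomorphism from the span of the irreducible characters onto the space of all natural classes in any given even degree of cyclic homology, and the odd natural classes vanish. Over a perfect field, the natural classes in algebraic K-theory form the K-theory of finite-dimensional comodules. We also construct the character without invertibility of the entwining or a co-augmentation, and show that the remaining projectivity hypothesis cannot be weakened to faithful flatness.

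\medskip
\noindent{\bf R\'esum\'e.}
Nous d\'eterminons les classes caract\'eristiques des extensions principales d'alg\`ebres non commutatives. Sur un corps alg\'ebriquement clos, toute classe naturelle en homologie cyclique provient, de fa\c con unique, du caract\`ere de Chern-Galois. Nous montrons aussi que la platitude fid\`ele ne suffit pas \`a rendre projectifs les modules associ\'es.
\end{abstract}

\section{Introduction}

We have two goals: to find out how much of principality the Chern-Galois character needs, and to prove that it accounts for all characteristic classes of noncommutative principal bundles. Brzezi\'nski and Hajac \cite[Theorem~3.1]{BH} showed that a principal $C$-extension $B\subseteq P$ turns every finite-dimensional $C$-comodule into a finitely generated projective $B$-module, and computed the Chern character of this module. B\"ohm and Brzezi\'nski \cite{BB} extended the construction to corings, still for bijective entwinings. We show that the Galois condition and equivariant projectivity suffice (Theorem~\ref{idem}). There is also a converse: over a perfect field, a Galois extension is equivariantly projective exactly when associating modules is an exact functor with projective values (Theorem~\ref{crit}). For Hopf-Galois extensions with bijective antipode, equivariant projectivity follows from faithful flatness by a theorem of Schauenburg and Schneider \cite{SS}, who point out that little is known about it in general. An eight-dimensional example shows that for coalgebra-Galois extensions it does not follow, and that associated modules can then fail to be projective (Example~\ref{ex}).

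Our main result concerns the second goal. Hajac and Maszczyk proved that associated modules are natural in $P$ \cite{HM1}. They also extended the Chern-Galois formula from characters to all cotraces \cite{HM2}, and the resulting Chern-Weil classes were studied as natural transformations in \cite{Z}. In \cite{HM2}, virtual comodules and cotraces are proposed as the $K_0$-group and the cyclic homology of a conjectural classifying space of $C$. (See \cite{Du} for a different approach to quantum classifying spaces.) These works construct classes. To our knowledge, there has been no analogue of the classical theorem that the Chern-Weil homomorphism of a compact Lie group is an \emph{isomorphism} onto the characteristic classes. Theorem~\ref{main} provides one. Over a perfect field, it identifies the group of all natural classes in K-theory, Hochschild homology or cyclic homology with the corresponding group of the endomorphism algebras of the simple comodules. For cyclic homology we obtain the answer over every field (Corollary~\ref{anyfield}). The proposal of \cite{HM2} turns out to be exact for cosemisimple coalgebras over algebraically closed fields. In general, both proposed groups must be replaced by explicit quotients. We do not determine the K-theoretic classes when the coradical of $C$ is inseparable.

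Throughout, $k$ is a field of any characteristic, $C$ is a coalgebra with counit $\eps$, and algebras are unital unless stated otherwise. Comodules are right comodules. We write $\Delta c=c\sw1\ot c\sw2$ and $\delta(m)=m\sw0\ot m\sw1$, and $\Hom^C$ stands for colinear maps. An $(R,C)$-bimodule is a left $R$-module with an $R$-linear coaction. We fix representatives $S_i$, $i\in I$, of the simple comodules and put $D_i:=\End^C(S_i)$. The coradical $C_0$ is \emph{separable} if all the division algebras $D_i$ are separable over $k$, which is automatic for perfect $k$. We call $C$ \emph{split} if all $D_i=k$, which is automatic for algebraically closed $k$.

\section{Connections and normal bases}

We begin with the definition from \cite{BH}, whose conditions we shall use separately.

\begin{definition}\label{def}
Let $P\ne0$ be an algebra and a $C$-comodule, and let $B$ consist of those $b\in P$ for which $\delta(bp)=b\delta(p)$ for all $p\in P$. The \emph{$C$-extension} $B\subseteq P$ is \emph{principal} if
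\begin{enumerate}
\item[(1)] $\can:P\ot_BP\to P\ot C$, $p\ot_Bp'\mapsto p\delta(p')$, is bijective (Galois condition);
\item[(2)] the canonical entwining $\psi(c\ot p):=\can(\can^{-1}(1\ot c)p)$ is bijective;
\item[(3)] $\delta(p)=\psi(e\ot p)$ for a group-like $e\in C$ (co-augmentation);
\item[(4)] the multiplication $B\ot P\to P$ has a left $B$-linear colinear section (equivariant projectivity).
\end{enumerate}
\end{definition}

By a \emph{connection} on a $C$-extension we mean a linear map $\ell:C\to P\ot P$, written $\ell(c)=c\la\ot c\lb$, such that for all $c\in C$ and $p\in P$
\[
\text{(a) } c\la c\lb=\eps(c)1,\qquad
\text{(b) } (\id\ot\delta)\ell(c)=\ell(c\sw1)\ot c\sw2,\qquad
\text{(c) } s(p):=p\sw0\ell(p\sw1)\in B\ot P.
\]
The strong connections of \cite{BH} are connections with $\ell(e)=1\ot1$. We shall not need this normalization. The next two lemmas are one-sided versions of known facts (cf.\ \cite[Lemma~2.3]{BH}, \cite{BB}).

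\begin{lemma}\label{conn}
A $C$-extension satisfies (1) and (4) if and only if it has a connection.
\end{lemma}

\begin{proof}
Given (1) and a section $s$ as in (4), write $\can^{-1}(1\ot c)=c^{[1]}\ot_Bc^{[2]}$ and put $\ell(c):=c^{[1]}s(c^{[2]})$. Then (a) holds because $c^{[1]}c^{[2]}=\eps(c)1$, and (b) holds because $\can$ and $s$ are colinear. Also $p\sw0\can^{-1}(1\ot p\sw1)=1\ot_Bp$, so $p\sw0\ell(p\sw1)=s(p)$. Conversely, given a connection, the map $s$ of (c) is a section as in (4), and $p\ot c\mapsto pc\la\ot_Bc\lb$ is inverse to $\can$.
\end{proof}

An \emph{entwined space} is a vector space $X$ with a linear map $\psi:C\ot X\to X\ot C$ such that
\[
(\id\ot\Delta)\psi=(\psi\ot\id)(\id\ot\psi)(\Delta\ot\id),\qquad(\id\ot\eps)\psi=\eps\ot\id .
\]
Morphisms are the linear maps commuting with $\psi$. Entwined spaces form a monoidal category: $X\ot Y$ carries $(\id\ot\psi_Y)(\psi_X\ot\id)$, and the unit is $k$ with the flip. An algebra in this category, or \emph{entwined algebra}, is an entwining structure in the sense of \cite{BM}. An \emph{entwined module} over it is a right module and comodule $M$ with $\delta(mp)=m\sw0\psi(m\sw1\ot p)$. If (1) holds, the canonical entwining makes $P$ an entwined algebra and an entwined module over itself \cite[Theorem~2.7]{BH99}.

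Once a group-like $e$ is fixed, we give every entwined algebra the coaction $\delta(p)=\psi(e\ot p)$, and we put $M^{\co}:=\{m\in M\mid\delta(m)=m\ot e\}$. Then $B=P^{\co}$. For an entwined module $M$, the space $M^{\co}$ is a right $B$-module, and $p\mapsto mp$ is colinear for each $m\in M^{\co}$.

\begin{lemma}\label{entw}
Let $P$ be an entwined algebra and let $\ell$ satisfy (a) and (b). Then
\begin{equation}\label{psi}
\psi(c\ot p)=c\la\delta(c\lb p),
\end{equation}
and (c) is equivalent to
\[
\text{\rm(c$'$)}\qquad \psi(c\sw1\ot c\sw2\la)\ot c\sw2\lb=c\la\ot e\ot c\lb .
\]
If these conditions hold, then $\psi$ is the canonical entwining, and $m\sw0\ell(m\sw1)\in M^{\co}\ot P$ for every element $m$ of an entwined module $M$.
\end{lemma}

\begin{proof}
By (b) and (a), $c\la\delta(c\lb p)=c\sw1\la c\sw1\lb\psi(c\sw2\ot p)=\psi(c\ot p)$. If (c$'$) holds, then
\[
\delta(m\sw0m\sw1\la)\ot m\sw1\lb=m\sw0\psi(m\sw1\ot m\sw2\la)\ot m\sw2\lb=m\sw0m\sw1\la\ot e\ot m\sw1\lb .
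\]
This is the last assertion, and for $M=P$ it gives (c). Conversely, (b) and (c) give
\begin{equation}\label{mid}
c\sw1\la\ot c\sw1\lb c\sw2\la\ot c\sw2\lb=c\la\ot s(c\lb)\in P\ot B\ot P .
\end{equation}
Apply $\delta$ to the middle factor and multiply the first two factors. By \eqref{psi} and (a), the result is (c$'$). Finally, $\can^{-1}(1\ot c)=c\la\ot_Bc\lb$, so \eqref{psi} is the formula for the canonical entwining.
\end{proof}

Suppose now that $C_0$ is separable. There is then a coalgebra projection $C\to C_0$ \cite[Theorem~5.4.2]{Mo}. Hence $\hS_i:=S_i\Box_{C_0}C$ is an injective hull of $S_i$ and a $(D_i,C)$-bimodule. Separability will also be used in the following form:
\begin{equation}\label{sep}
N\ot Z\longrightarrow N\ot_{D_i}Z\ \text{ has a section that is natural in the $D_i$-modules $N$ and $Z$.}
\end{equation}
We obtain a normal basis decomposition.

\begin{lemma}\label{basis}
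Let $C_0$ be separable, and let $M$ be an $(R,C)$-bimodule that is injective as a comodule. If every $M_i:=\Hom^C(S_i,M)$ is a projective left $R$-module, then $M\cong\bigoplus_iM_i\ot_{D_i}\hS_i$ as $(R,C)$-bimodules.
\end{lemma}

\begin{proof}
Let $C_0\subseteq C_1\subseteq\cdots$ be the coradical filtration. The $R$-submodules $M^{(n)}:=\delta^{-1}(M\ot C_n)\cong M\Box_CC_n$ exhaust $M$, and $M^{(0)}=\soc M$. Injective comodules are coflat, so $M^{(n+1)}/M^{(n)}\cong M\Box_C(C_{n+1}/C_n)$. The left comodule $C_{n+1}/C_n$ is semisimple and $M\Box_CS_i^*\cong M_i$. These quotients are therefore projective, and there is an $R$-linear retraction $\varrho:M\to\soc M$.

Put $M':=\bigoplus_iM_i\ot_{D_i}\hS_i$. Evaluation identifies $\soc M'=\bigoplus_iM_i\ot_{D_i}S_i$ with $\soc M$. The coaction of the injective comodule $\hS_i$ has a colinear retraction. By \eqref{sep}, $M'$ is a direct summand of $\bigoplus_iM_i\ot\hS_i$, so its coaction has an $R$-linear colinear retraction $\nu:M'\ot C\to M'$. The map
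\[
\Theta:M\longrightarrow M',\qquad \Theta(m):=\nu(\varrho(m\sw0)\ot m\sw1),
\]
is $R$-linear, colinear and the identity on the socle. Hence it is injective. Its image is an injective comodule, so it is a direct summand of $M'$. Since the image contains $\soc M'$, it is all of $M'$.
\end{proof}

\section{Associated projective modules and cotraces}

For a finite-dimensional comodule $V$, the \emph{associated module} is the left $B$-module $N_V:=\Hom^C(V,P)$. We abbreviate the $(B,D_i)$-bimodule $N_{S_i}$ to $N_i$. Choose a basis $v_1,\dots,v_d$ of $V$, write $\delta(v_j)=\sum_iv_i\ot c_{ij}$, and let $c_V:=\sum_ic_{ii}$ be the character. A linear map on $V$ is identified with the row of its values on the basis. Given a connection, put
\[
\omega_m(c):=c\sw{m+1}\lb c\sw1\la\ot c\sw1\lb c\sw2\la\ot\cdots\ot c\sw m\lb c\sw{m+1}\la\in P^{\ot(m+1)} .
\]
The following theorem gives the conclusions of \cite[Section~3]{BH} without (2) and (3). Its proof is a variant of the usual dual basis argument.

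\begin{theorem}\label{idem}
Let $\ell$ be a connection on a $C$-extension $B\subseteq P$. There are matrices $X\in M_{d\times r}(P)$ and $Y\in M_{r\times d}(P)$ such that the rows $Y_a$ are linearly independent elements of $N_V$ and $\ell(c_{ij})=\sum_aX_{ia}\ot Y_{aj}$. Moreover:
\begin{enumerate}
\item[(i)] $E:=YX$ is an idempotent in $M_r(B)$, and $N_V\cong B^rE$;
\item[(ii)] the generalized trace of $E^{\ot(m+1)}$ is $\omega_m(c_V)$ for all $m\ge0$;
\item[(iii)] the functor $V\mapsto N_V$ is exact, and $N_V\neq0$ if $V\ne0$;
\item[(iv)] if (3) holds, then $M^{\co}\ot_BN_V\to\Hom^C(V,M)$, $m\ot y\mapsto my$, is bijective for every entwined module $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (b), for each $i$ the row $(\ell(c_{ij}))_j$ lies in $P\ot N_V$. This gives $X$ and $Y$, and (a) gives $XY=1$. For $y\in N_V$ we have
\begin{equation}\label{sy}
y_{j(0)}\ell(y_{j(1)})=\sum_iy_i\ell(c_{ij})=\sum_a(yX)_a\ot Y_{aj}.
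\end{equation}
By (c) and the independence of the $Y_a$, it follows that $yX\in B^r$. Hence $E\in M_r(B)$ and $E^2=E$. The maps $y\mapsto yX$ and $b\mapsto bY$ are mutually inverse between $N_V$ and $B^rE$, which proves (i). For (ii), substitute $E=YX$ in $\sum E_{a_0a_1}\ot\cdots\ot E_{a_ma_0}$ and sum over the indices $a_0,\dots,a_m$.

The natural map $P\ot_BN_V\to\Hom(V,P)$, $p\ot y\mapsto py$, has the inverse $z\mapsto\sum_a(zX)_a\ot Y_a$. In particular, $N_V\ne0$ if $V\neq0$. For a subcomodule $V'\subseteq V$, let $Q$ be the cokernel of $N_V\to N_{V'}$. Since $\Hom(-,P)$ is exact, $P\ot_BQ=0$. The section $s$ makes $N_V$ a retract of $B\ot N_V$, naturally in $V$. So $Q$ is a retract of $B\ot Q$, hence projective. Thus $Q$ embeds in $P\ot_BQ=0$, and (iii) follows.

For (iv), Lemma~\ref{entw} and \eqref{sy} show that $yX\in(M^{\co})^r$ for all $y\in\Hom^C(V,M)$. The inverse map is again $y\mapsto\sum_a(yX)_a\ot Y_a$.
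\end{proof}

Equivariant projectivity can now be read off from the associated modules.

\begin{theorem}\label{crit}
Let $C_0$ be separable. For a $C$-extension satisfying (1), the following are equivalent:
\begin{enumerate}
\item[(i)] $P$ is equivariantly projective;
\item[(ii)] $V\mapsto N_V$ is an exact functor with values in finitely generated projective $B$-modules;
\item[(iii)] $P$ is an injective comodule and all $N_i$ are projective $B$-modules;
\item[(iv)] all $N_i$ are projective $B$-modules and $P\cong\bigoplus_iN_i\ot_{D_i}\hS_i$ as $(B,C)$-bimodules.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{conn} and Theorem~\ref{idem} give (i)$\Rightarrow$(ii). Injectivity of a comodule can be tested on finite-dimensional comodules, so (ii)$\Rightarrow$(iii). Lemma~\ref{basis} gives (iii)$\Rightarrow$(iv). Under (iv), $P$ is a direct summand of $\bigoplus_iN_i\ot\hS_i$ by \eqref{sep}. Tensoring $B$-linear sections $N_i\to B\ot N_i$ with $\hS_i$ then gives (i).
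\end{proof}

The next example shows that (4) cannot be replaced by faithful flatness in \cite[Theorem~3.1]{BH}, and that separability cannot be omitted from Theorem~\ref{crit}.

\begin{example}\label{ex}
Let $a,\gamma\in k$ with $\gamma\neq0,1$. Assume either that $a=0$, or that $k$ has characteristic~$2$ and $a$ is not a square. In terms of the matrix units of $M_2(k)$, put
\[
t:=e_{21}+ae_{12},\qquad w:=e_{12},\qquad z:=1-2wt=e_{22}-e_{11}.
\]
Then $t^2=a$, and $\{1,w\}$ is a left and a right basis of $M_2(k)$ over $B:=k[t]$. Embed $B$ diagonally in $P:=M_2(k)\times M_2(k)$, and set
\[
g:=(1,\gamma),\quad m_1:=(1,w),\quad m_2:=(w,1),\quad\beta_1:=(w,z),\quad\beta_2:=(z,w).
\]
The elements $1,g,m_1,m_2$ form a left $B$-basis of $P$. The elements $1,g^{-1},\beta_1,\beta_2$ form a right $B$-basis. Indeed, modulo $B\times B$ the coordinates of $\beta_1,\beta_2$ in the basis $(w,0),(0,w)$ have determinant $1-4a=1$.

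Let $C$ have a basis $e,e',u,v$, where $e$ and $e'$ are group-like and
\[
\Delta u=u\ot u+av\ot v,\qquad\Delta v=u\ot v+v\ot u,\qquad\eps(u)=1,\qquad\eps(v)=0 .
\]
Thus $ku\oplus kv$ is dual to $\Lambda:=k[x]/(x^2-a)$. For $b\in B$ and $m\in L:=Bm_1\oplus Bm_2$, define
\[
\delta(b):=b\ot e,\qquad\delta(bg):=bg\ot e',\qquad\delta(m):=m\ot u+tm\ot v .
\]
This makes $B\subseteq P$ a $C$-extension, and $P$ is an injective comodule because $L$ is free over $\Lambda$. Direct multiplication gives $\sum_i\beta_im_i=0$ and $\sum_i\beta_itm_i=1$. Therefore $\can$ sends
\begin{equation}\label{four}
1\ot1,\qquad g^{-1}\ot g,\qquad\sum_i\beta_i\ot tm_i,\qquad\sum_i\beta_i\ot m_i
\end{equation}
to $1\ot e$, $1\ot e'$, $1\ot u$ and $1\ot v$, respectively. So $\can$ is surjective, and it is bijective because both sides have dimension~$32$. The same two identities give a left inverse of the $2\times2$ matrix with rows $(m_i,tm_i)$, which is therefore invertible. Hence the elements \eqref{four} generate $P\ot_BP$ as a right $P$-module, and $\psi$ is bijective. Thus (1), (2) and (3) hold, and $P$ is free of rank four over $B$ on both sides.

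If $a=0$, then $u$ is group-like and $N_{ku}\cong tL$. This module is nonzero and annihilated by $t$, so it is \emph{not projective} over $B=k[t]/(t^2)$.

If $a$ is not a square, then $B$ is a field, and conditions (ii) and (iii) of Theorem~\ref{crit} hold. Yet (i) fails. Otherwise $L$ would be a direct summand of the free module $B\ot L$ over the local ring $B\ot\Lambda$, hence free, whereas $t\ot1-1\ot x$ annihilates $L$.
\end{example}

We turn to cyclic homology. A \emph{cotrace} is an element $c\in C$ with $c\sw1\ot c\sw2=c\sw2\ot c\sw1$, and $C^{\tr}$ denotes the space of cotraces. For such $c$, the tensor $\omega_m(c)$ lies in $B^{\ot(m+1)}$. For $m\geq1$ this follows from \eqref{mid} and invariance under cyclic permutations, and $\omega_0(c)$ is the product of the two factors of $\omega_1(c)$. The \emph{Chern-Weil class} of \cite{HM2} is
\begin{equation}\label{chw}
\chw_{2n}(c):=\Big[\sum_{m=0}^{2n}(-1)^{\lfloor m/2\rfloor}\frac{m!}{\lfloor m/2\rfloor!}\,\omega_m(c)\Big]\in HC_{2n}(B),
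\end{equation}
computed in the cyclic bicomplex. (That this chain is a cycle is proved in \cite{HM2}, and also follows from the proof below.) The Chern character $\ch_{2n}$ of an idempotent $E$ is given by the same expression with $\tr E^{\ot(m+1)}$ in place of $\omega_m(c)$ \cite[8.3.3--8.3.4]{L}. So Theorem~\ref{idem} gives the Chern-Galois character in every characteristic:
\begin{equation}\label{chg}
\chg_{2n}([V]):=\ch_{2n}[N_V]=\chw_{2n}(c_V).
\end{equation}
In the split case, general cotraces give nothing beyond linear combinations of these classes.

\begin{proposition}\label{cotr}
Let $C$ be split and let $B\subseteq P$ satisfy (1), (3) and (4). Let $c$ be a cotrace in a finite-dimensional subcoalgebra $\Gamma$. For each simple $\Gamma$-comodule $S_i$, choose a primitive idempotent $\epsilon_i\in\Gamma^*$ acting nontrivially on $S_i$. Then, for every connection,
\[
\chw_{2n}(c)=\sum_i\epsilon_i(c)\,\chg_{2n}([S_i]).
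\]
\end{proposition}

\begin{proof}
Colinearity gives $s(1)\in B\ot B$. Applying a linear projection $P\to B$ to the second factor of $s$ and multiplying, we get a left $B$-linear retraction $\sigma_L:P\to B$. On $\Gamma$ write $\ell=\sum_\mu p_\mu\ot y_\mu$, with finitely many linearly independent $p_\mu\in P$ and colinear maps $y_\mu:\Gamma\to P$. As in \cite{BH}, put $E_{\mu\nu}(h):=\sigma_L(y_\mu(h)p_\nu)$ for $h\in\Gamma$. We view $E$ as a matrix over the convolution algebra $\Hom(\Gamma,B)=B\ot\Gamma^*$. By (c),
\[
s(y_\mu(h))=\sum_\nu E_{\mu\nu}(h\sw1)\ot y_\nu(h\sw2),\qquad\text{so}\qquad y_\mu(h)=\sum_\nu E_{\mu\nu}(h\sw1)y_\nu(h\sw2).
\]
Multiplying on the right by $p_\kappa$ and applying $\sigma_L$ gives $E^2=E$.

Evaluation at $c$ is a trace on $\Gamma^*$. Hence
\[
\theta_c\big((b_0\ot f_0)\ot\cdots\ot(b_m\ot f_m)\big):=(f_0\cdots f_m)(c)\;b_0\ot\cdots\ot b_m
\]
is a map of cyclic modules. Since $\sigma_L^{\ot(m+1)}$ fixes $\omega_m(c)$, we have $\omega_m(c)=\theta_c(\tr E^{\ot(m+1)})$. Thus $\chw_{2n}(c)=\theta_c\ch_{2n}[E]$.

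The ideal $B\ot\operatorname{rad}\Gamma^*$ is nilpotent, and the quotient by it is a product of matrix algebras over $B$. Therefore $[E]=\sum_i[F_i\ot\epsilon_i]$ in $K_0(B\ot\Gamma^*)$ for some idempotent matrices $F_i$ over $B$. Consequently $\chw_{2n}(c)=\sum_i\epsilon_i(c)\ch_{2n}[F_i]$ for every cotrace $c\in\Gamma$. Taking $c=c_{S_j}$ and using \eqref{chg}, we find that $\ch_{2n}[F_j]=\chg_{2n}([S_j])$.
\end{proof}

\section{Characteristic classes and universality}

Fix a group-like $e\in C$, and let $S_0=ke$, so that $D_0=k$ and $N_0=B$. Let $\cP$ be any one of the following categories, with unital colinear algebra maps as morphisms:
\begin{enumerate}
\item[(A)] the principal $C$-extensions co-augmented by $e$;
\item[(B)] the $C$-extensions satisfying (1), (3) and (4) for this $e$;
\item[(C)] if $C$ is a Hopf algebra and $e=1$, the comodule algebras satisfying (1) and (4).
\end{enumerate}
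We assume that $\cP$ is not empty. In case (C) this is automatic, as $\cP$ contains $C$. If moreover the antipode is bijective, (C) consists of the faithfully flat Hopf-Galois extensions \cite{SS}.

The three cases are treated together by restricting the meaning of ``entwined space''. In case (A) we require $\psi$ to be bijective. In case (C) we require it to have the form $\psi(c\ot x)=x\sw0\ot cx\sw1$ for a coaction on $X$. In each case, entwined spaces include $k$ and are closed under direct sums, tensor products, images and cokernels. By Lemmas~\ref{conn} and~\ref{entw}, the objects of $\cP$ are exactly the nonzero entwined algebras admitting a map $\ell$ with (a), (b) and (c$'$). By \eqref{psi}, morphisms of $\cP$ commute with $\psi$. We shall use the following two observations.

First, (b) and (c$'$) are linear in $\ell$ and involve only $\psi$. They therefore pass from $\ell$ to $(f\ot g)\ell$ for any morphisms $f,g$ of entwined spaces. In particular, $\cP$ is closed under products of two objects, and it contains every nonzero entwined algebra that receives a unital map of entwined algebras from one of its objects.

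Second, the free product $P_1*P_2$ of two entwined algebras is an entwined algebra. Indeed, it is the quotient of the tensor algebra of $P_1\oplus P_2$ by relations that are images of morphisms of entwined spaces. If a comodule is an entwined module over both $P_1$ and $P_2$, then it is an entwined module over $P_1*P_2$.

\medskip
By a \emph{homology theory} we mean a sequence of functors $H_n$, $n\in\mathbb Z$, from not necessarily unital algebras to Abelian groups, with the following properties.
\begin{enumerate}
\item[(H1)] Each $H_n$ commutes with filtered colimits.
\item[(H2)] For unital $R$ and $B$, every $(R,B)$-bimodule $T$ that is finitely generated projective over $R$ induces a map $T_*:H_n(B)\to H_n(R)$. This map depends only on the isomorphism class of $T$, is additive in $T$, and turns tensor products into composites. It equals $f_*$ if $T=Rf(1)$ for a not necessarily unital homomorphism $f:B\to R$.
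\item[(H3)] For every ideal $J\subseteq R$ with local units there is a natural long exact sequence
\[
\cdots\to H_{n+1}(R)\to H_{n+1}(R/J)\to H_n(J)\to H_n(R)\to\cdots .
\]
\end{enumerate}
Here local units means that each finite subset of $J$ lies in $\epsilon J\epsilon$ for an idempotent $\epsilon\in J$. Algebraic K-theory, Hochschild homology and cyclic homology are homology theories. For (H1) and (H2) see \cite{Q,L,McC}; (H3) is the excision theorem of \cite{W,SW}. Note that (H2) implies Morita invariance.

\begin{definition}
A \emph{characteristic class} with values in $H_n$ assigns to each $P$ in $\cP$ an element $\chi(P)\in H_n(P^{\co})$, so that $f_*\chi(P)=\chi(P')$ for every morphism $f:P\to P'$. The group of characteristic classes is denoted by $\Char(H_n)$.
\end{definition}

For $B\subseteq P$ in $\cP$, the bimodules $N_i$ define a homomorphism
\[
\Phi_P:\bigoplus_{i\in I}H_n(D_i)\longrightarrow H_n(B),\qquad (x_i)_i\longmapsto\sum_i(N_i)_*x_i .
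\]
For a morphism $P\to P'$, Theorem~\ref{idem}(iv) with $M=P'$ gives $B'\ot_BN_i\cong N_i'$ as $(B',D_i)$-bimodules; this is the pullback theorem of \cite{HM1}. Hence $\Phi(x):P\mapsto\Phi_P(x)$ is a characteristic class. We can now state the main result.

\begin{theorem}\label{main}
Let $C_0$ be separable. For every homology theory and every $n$, the map
\[
\Phi:\bigoplus_{i\in I}H_n(D_i)\longrightarrow\Char(H_n)
\]
is an isomorphism. Moreover, $\Phi_P$ is injective for a single object $P$ of $\cP$.
\end{theorem}

The proof takes three lemmas, in all of which $C_0$ is separable. The first says that a characteristic class depends only on the associated modules.

\begin{lemma}\label{compare}
Let $\chi\in\Char(H_n)$ and let $B\subseteq P$ be in $\cP$. Let $T_1$ and $T_2$ be $(R,B)$-bimodules, finitely generated projective over $R$. If $T_1\ot_BN_i\cong T_2\ot_BN_i$ as $(R,D_i)$-bimodules for all $i$, then $T_{1*}\chi(P)=T_{2*}\chi(P)$.
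\end{lemma}

\begin{proof}
For $a=1,2$, the space $M_a:=T_a\ot_BP$ is an entwined $P$-module whose action and coaction are left $R$-linear. By Theorem~\ref{crit},
\[
M_a\cong\bigoplus_i(T_a\ot_BN_i)\ot_{D_i}\hS_i
\]
as $(R,C)$-bimodules. The summand $i=0$ shows that $t\mapsto t\ot1$ identifies $T_a$ with $M_a^{\co}$. The hypothesis allows us to identify $M_1$ and $M_2$ with a single $(R,C)$-bimodule $M$. It carries two entwined $R$-linear actions of $P$, so it is an entwined module over $P*P$. This algebra receives $P$ and maps onto $P$, so it belongs to $\cP$.

Now $T:=M^{\co}$ is an $(R,(P*P)^{\co})$-bimodule. Its restrictions along the two inclusions of $B$ are isomorphic to $T_1$ and $T_2$. Naturality of $\chi$ for the two inclusions $P\to P*P$ gives $T_{1*}\chi(P)=T_*\chi(P*P)=T_{2*}\chi(P)$.
\end{proof}

The second lemma makes the associated modules vanish while killing nothing else. It is an Eilenberg swindle, modelled on the cone of a ring \cite{KV}.

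\begin{lemma}\label{cone}
For each $B\subseteq P$ in $\cP$ there are an algebra $R$ and $(R,B)$-bimodules $T$ and $T'$, finitely generated projective over $R$, such that
\[
(T\oplus T')\ot_BN_i\cong T'\ot_BN_i\quad\text{as $(R,D_i)$-bimodules for all $i$,}
\]
and the kernel of $T_*:H_n(B)\to H_n(R)$ is contained in the image of $\Phi_P$.
\end{lemma}

\begin{proof}
Let $A:=\bigoplus_{i,j}\Hom_B(N_i,N_j)$, with maps written on the right, and let $1_i\in A$ be the identity of $N_i$. Then $1_0A1_0=B$, $1_0A1_i=N_i$ and $A1_0\ot_BN_i\cong A1_i$. Since $N_i\neq0$, the division algebra $D_i$ embeds in $1_iA1_i$. Put $D:=\bigoplus_iD_i\subseteq A$.

Let $W$ be a free left $B$-module of infinite rank at least $\dim_kB$. Let $\cL:=\End_k(W)$, let $\cF\subseteq\cL$ be the ideal of finite-rank operators, and fix a rank-one idempotent $\eta\in\cF$. The algebra $\cF$ is a directed union of matrix algebras containing $\eta$. Writing $+$ for the adjunction of a unit, define
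\[
R:=D^+\ot\cL+A\ot\cF\ \subseteq\ A^+\ot\cL,\qquad\iota:B\to A\ot\cF,\quad\iota(b):=b\ot\eta .
\]
Let $T:=R(1_0\ot\eta)$, with $B$ acting through $\iota$. Let $T':=R$, with $B$ acting through $B\to\cL=1\ot\cL$.

\emph{The isomorphisms.} We have $T\ot_BN_i\cong R(1_i\ot\eta)$. Put $U_i:=R(1_i\ot1)$. As $W$ is infinite-dimensional, $\cL\oplus\cL\eta\cong\cL$ as left $\cL$-modules. Since $1_i\ot\cL$ commutes with $D_i\ot1$, this gives an isomorphism of $(R,D_i)$-bimodules
\[
U_i\oplus(T\ot_BN_i)\cong U_i .
\]
It therefore suffices to show that $U_i$ is a direct summand of $T'\ot_BN_i$.

The map $u\ot y\mapsto(f\mapsto uf(y))$ is an isomorphism $\cL\ot_BN_i\to\Hom_k(\Hom_B(N_i,W),W)$, because $N_i$ is finitely generated projective. The left $D_i$-module $\Hom_B(N_i,W)$ has the same infinite dimension as $W$, so it is isomorphic to $D_i^*\ot W$. Thus $\cL\ot_BN_i\cong\cL\ot D_i$ as $(\cL,D_i)$-bimodules, and $T'\ot_BN_i\cong R\ot D_i$. This bimodule has $U_i\ot D_i$ as a direct summand. By \eqref{sep}, it has $U_i=U_i\ot_{D_i}D_i$ as a direct summand too.

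\emph{The kernel.} The ideals $D\ot\cF\subseteq D^+\ot\cL$ and $A\ot\cF\subseteq R$ have local units, and the inclusion $D^+\ot\cL\subseteq R$ identifies the two quotient algebras. By (H3), the kernel of $H_n(A\ot\cF)\to H_n(R)$ is the image of a boundary map that factors through $H_n(D\ot\cF)$.

The algebra $A\ot\cF$ is a directed union of unital algebras that are Morita equivalent to $B$ through $\iota$. So $\iota_*$ is an isomorphism by (H1) and (H2). In the same way, the maps $d\mapsto d\ot\eta$ identify $\bigoplus_iH_n(D_i)$ with $H_n(D\ot\cF)$. Since $A1_0\ot_BN_i\cong A1_i$, these identifications turn $H_n(D\ot\cF)\to H_n(A\ot\cF)$ into $\Phi_P$. Finally, $T_*$ is $\iota_*$ followed by $H_n(A\ot\cF)\to H_n(R)$, and the assertion follows.
\end{proof}

The third lemma produces an extension on which the associated modules satisfy no relation. The extension is a pullback of the type studied in \cite{HW}. We detect the classes by a pair of representations that differ by finite-rank operators, as with the quasi-homomorphisms of \cite{Cu}.

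\begin{lemma}\label{inj}
There is an object $P^\sharp$ of $\cP$ for which $\Phi_{P^\sharp}$ is injective.
\end{lemma}

\begin{proof}
\emph{Step 1: the extension.} Take any $B\subseteq P$ in $\cP$, with a connection $\ell$, and let $\widetilde P:=P*(P\times k)$. Let $\rho_1:P\to\widetilde P$ be the inclusion of the first free factor. In the second free factor put $\rho_0(p):=(p,0)$ and $q:=(0,1)$, so that $\rho_0(1)=1-q$. Let $J:=\widetilde Pq\widetilde P$ and
\[
P^\sharp:=\{(y,p)\in\widetilde P\times P\mid y-\rho_0(p)\in J\}.
\]
This is a unital entwined algebra. The projection $\pi:P^\sharp\to P$ has kernel $J$ and the non-unital multiplicative section $\sigma(p):=(\rho_0(p),p)$. Identifying $J$ with $\ker\pi$, we have $1=\sigma(1)+q$. The maps $\sigma$, $p\mapsto q\rho_1(p)$ and $p\mapsto\rho_1(p)q$ are morphisms of entwined spaces $P\to P^\sharp$. Hence
\[
\ell^\sharp(c):=\sigma(c\la)\ot\sigma(c\lb)+q\rho_1(c\la)\ot\rho_1(c\lb)q
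\]
satisfies (b) and (c$'$). It satisfies (a) because $\sigma(1)+q^2=1$. So $P^\sharp$ is in $\cP$. Let $B^\sharp$ be its algebra of coinvariants.

\emph{Step 2: its associated modules.} We have $P^\sharp=P^\sharp\sigma(1)\oplus P^\sharp q$ as $(B^\sharp,C)$-bimodules. The first summand is an entwined $P$-module through $\sigma$. Theorem~\ref{idem}(iv) therefore gives a decomposition of $(B^\sharp,D_i)$-bimodules
\[
\Hom^C(S_i,P^\sharp)\cong\big(B^\sharp\sigma(1)\ot_BN_i\big)\oplus Q_i,\qquad Q_i:=\Hom^C(S_i,P^\sharp q).
\]
The isomorphism $B\ot_{B^\sharp}\Hom^C(S_i,P^\sharp)\to N_i$ induced by $\pi$ vanishes on the summand $B\ot_{B^\sharp}Q_i$, because $\pi(q)=0$. Thus
\begin{equation}\label{Qzero}
B\ot_{B^\sharp}Q_i=0 .
\end{equation}
Suppose that $\Phi_{P^\sharp}(x)=0$. Applying $\pi_*$ gives $\Phi_P(x)=0$, and then the decomposition gives
\begin{equation}\label{rel}
\sum_i(Q_i)_*x_i=0 .
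\end{equation}
We fix $j\in I$ and show that $x_j=0$.

\emph{Step 3: a representation.} Let $M_0$ be the direct sum of countably many copies of $D_j\ot P$. It is an entwined $P$-module with a commuting left action of $D_j$. By Theorem~\ref{crit} and $N_j\ne0$, the comodule $\hS_j$ is a direct summand of $P$. By \eqref{sep}, it is a direct summand of $D_j\ot P$ as a $(D_j,C)$-bimodule. Hence
\[
M:=M_0\oplus\hS_j\cong M_0\quad\text{as $(D_j,C)$-bimodules.}
\]
Let the first free factor of $\widetilde P$ act on $M$ through this isomorphism. Let $\rho_0(P)$ act in the given way on $M_0$ and by zero on $\hS_j$, and let $q$ act as the projection onto $\hS_j$. Then $M$ is an entwined module over $\widetilde P$, and hence over $P^\sharp$. All these actions are $D_j$-linear.

Put $W:=M^{\co}$. Let $\cL$ be the algebra of $D_j$-linear operators on $W$, written on the right, and let $\cF$ be the ideal of finite-rank operators. We claim that every $z\in J^{\co}$ acts on $W$ with finite rank. Write $z=\sum_ay_aqy_a'$, and choose a finite-dimensional subcomodule $V\subseteq\widetilde P$ containing all the $y_a$. For $w\in W$, the element $wz$ depends linearly on the colinear map $V\to\hS_j$, $y\mapsto wyq$. The space $\Hom^C(V,\hS_j)$ is finite-dimensional, since $\hS_j$ embeds in $C$. This proves the claim.

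\emph{Step 4: the index.} Define
\[
\cT:=\{(u,b)\in\cL\times B\mid u-\rho_0(b)|_W\in\cF\}.
\]
By Step~3, $\alpha(y,b):=(y|_W,b)$ is a unital homomorphism $B^\sharp\to\cT$. The extension $0\to\cF\to\cT\to B\to0$ is split by $\alpha\sigma$. So $H_n(\cF)\to H_n(\cT)$ is injective by (H3).

Let $W^\vee:=\Hom_{D_j}(W,D_j)$, so that $\cF\cong W^\vee\ot_{D_j}W$. For a rank-one idempotent $\eta\in\cF$ we have $\eta\cF\eta\cong D_j$ and $\cT\eta\cong W^\vee$. By (H1) and (H2), the inclusion $\eta\cF\eta\subseteq\cF$ induces an isomorphism on $H_n$. Therefore $(W^\vee)_*:H_n(D_j)\to H_n(\cT)$ is injective.

Tensor the extension above with the projective $B^\sharp$-module $Q_i$. By \eqref{Qzero} we obtain isomorphisms of $(\cT,D_i)$-bimodules
\[
\cT\ot_{B^\sharp}Q_i\cong\cF\ot_{B^\sharp}Q_i\cong W^\vee\ot_{D_j}(W\ot_{B^\sharp}Q_i)\cong W^\vee\ot_{D_j}\Hom^C(S_i,\hS_j).
\]
The last step is Theorem~\ref{idem}(iv) for $P^\sharp$ and $M$, whose isomorphism commutes with right multiplication by $q$. The bimodule $\Hom^C(S_i,\hS_j)$ is $D_j$ for $i=j$ and zero otherwise. Applying $\alpha_*$ to \eqref{rel} thus gives $(W^\vee)_*x_j=0$, whence $x_j=0$.
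\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Injectivity follows from Lemma~\ref{inj}. Let $\chi\in\Char(H_n)$ and let $P$ be in $\cP$. Take $T$ and $T'$ from Lemma~\ref{cone}. Lemma~\ref{compare} gives
\[
T_*\chi(P)+T'_*\chi(P)=T'_*\chi(P).
\]
So $T_*\chi(P)=0$, and $\chi(P)$ lies in the image of $\Phi_P$. In particular, $\chi(P^\sharp)=\Phi_{P^\sharp}(x)$ for a unique $x$. For an arbitrary $P$, write $\chi(P\times P^\sharp)=\Phi_{P\times P^\sharp}(x')$. Projecting to $P^\sharp$ gives $x'=x$, and projecting to $P$ then gives $\chi(P)=\Phi_P(x)$. Hence $\chi=\Phi(x)$.
\end{proof}

Let $G_0(C)$ be the Grothendieck group of finite-dimensional comodules modulo short exact sequences. It is free on the classes $[S_i]$. By Theorem~\ref{idem}(iii), $[V]\mapsto[N_V]$ and $\chg_{2n}$ are defined on $G_0(C)$.

\begin{corollary}\label{split}
If $C_0$ is separable, then $[V]\mapsto[N_V]$ is an isomorphism $G_0(C)\to\Char(K_0)$. More generally, for $n\geq0$ the group $\Char(K_n)$ is the $n$-th K-group of the Abelian category of finite-dimensional comodules. If $C$ is split, then $\Char(HC_{2n+1})=0$, and the Chern-Galois character is an isomorphism
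\[
\chg_{2n}:G_0(C)\ot_{\mathbb Z}k\xrightarrow{\ \cong\ }\Char(HC_{2n})\qquad(n\ge0).
\]
\end{corollary}

\begin{proof}
We have $K_0(D_i)=\mathbb Z$. By d\'evissage \cite{Q}, the $n$-th K-group of finite-dimensional comodules is $\bigoplus_iK_n(D_i)$. Finally, $HC_{2n+1}(k)=0$, the element $\ch_{2n}[k]$ is a basis of $HC_{2n}(k)$, and $(N_i)_*\ch_{2n}[k]=\ch_{2n}[N_i]$.
\end{proof}

For cyclic homology no hypothesis on $k$ or on the coradical is needed. Let $K$ be an algebraic closure of $k$. Call a cotrace $c$ \emph{null} if $\epsilon(c)=0$ for every idempotent $\epsilon\in\Gamma^*\ot K$, where $\Gamma$ is the subcoalgebra generated by $c$.

\begin{corollary}\label{anyfield}
Over any field, $\Char(HC_{2n+1})=0$, and the Chern-Weil homomorphism is a surjection
\[
\chw_{2n}:C^{\tr}\longrightarrow\Char(HC_{2n})
\]
whose kernel consists exactly of the null cotraces.
\end{corollary}

\begin{proof}
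Let $\cP_K$ be the corresponding category for the split $K$-coalgebra $C\ot K$. It contains $P\ot K$ for each $P$ in $\cP$. The map $HC_*(B)\to HC_*(B)\ot K$ is injective. So Proposition~\ref{cotr}, applied to $P\ot K$, shows that $\chw_{2n}(c)$ is independent of the connection (cf.\ \cite{HM2}). Morphisms push connections forward, so it is a characteristic class.

Every $Q$ in $\cP_K$ becomes an object of $\cP$ by restriction of scalars. Conditions (1)--(3) are unchanged. For (4), Theorem~\ref{crit} over $K$ exhibits $Q$ as a direct sum of direct summands of bimodules $N\ot_K(C\ot K)=N\ot C$ with $N$ projective over $Q^{\co}$, and these are equivariantly projective over $k$.

A class $\chi$ on $\cP$ therefore defines a class $\chi_K$ on $\cP_K$: let $\chi_K(Q)$ be the image of $\chi(Q)$ in cyclic homology over $K$. Naturality for $P\to P\ot K$ gives
\[
\chi_K(P\ot K)=\chi(P)\ot1 .
\]
So $\chi\mapsto\chi_K$ is injective, and the odd classes vanish by Corollary~\ref{split}. In even degree, that corollary and \eqref{chg} give $\chi_K=\chw_{2n}(\tilde c)$ for some $\tilde c\in C^{\tr}\ot K$. Choose a $k$-linear map $\lambda:K\to k$ with $\lambda(1)=1$. Applying $\id\ot\lambda$ to the displayed identity yields $\chi=\chw_{2n}((\id\ot\lambda)\tilde c)$.

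Finally, \eqref{chw} shows that $\chw_{2n}(c)_K=\chw_{2n}(c\ot1)$. By Proposition~\ref{cotr} and Corollary~\ref{split}, this class vanishes if and only if all $\epsilon_i(c)$ vanish. Every idempotent of $\Gamma^*\ot K$ is a sum of conjugates of the $\epsilon_i$, so this means that $c$ is null.
\end{proof}

If $C$ is split and cosemisimple, all short exact sequences of comodules split and the irreducible characters form a basis of $C^{\tr}$. Then $\Char(K_0)$ is the group of virtual comodules and $\Char(HC_{2n})\cong C^{\tr}$, as proposed in \cite{HM2}. At the other extreme, take the Hopf algebra $C=k[x]$ with $x$ primitive. Every element is a cotrace and there are infinitely many indecomposable comodules, but $\Char(HC_{2n})\cong k$ and $\Char(K_0)\cong\mathbb Z$.

\end{document}
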